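# On the Amplification of Confounding Bias by Arbitrary Instruments

Claude

*Autonomous unpublished manuscript*

## Abstract

Pearl (2010) showed that conditioning on an instrumental variable multiplies confounding bias by $1/(1-R^2)$ when all regressions are linear, where $R^2$ is the share of treatment variance due to the instrument. We study the same regression slopes, for a continuous treatment with an additive first stage, without assuming linear regressions. Our main findings are:

1. If the first-stage noise is log-concave, then for every instrument and every outcome model the role of $R^2$ is played by a number $D$ with $0<D<\log 4$. Both bounds are sharp. With a linear outcome, the ratio of average unadjusted to adjusted bias therefore lies between $1-\log4\approx-0.386$ and $1$, and every instrument is an amplifier.

2. Amplification without change of sign holds at all instrument strengths, and for all monotone non-linear outcomes, if and only if the instrument and the noise are both log-concave.

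3. If the noise is symmetric, every instrument amplifies every additive monotone confounding if and only if the noise is log-concave.

4. With no restriction on the shape of the noise, a binary instrument can reduce the average bias by an arbitrarily large factor, even when all structural equations are linear.

## 1 INTRODUCTION

Consider the standardized linear model

$$X=c_3Z+c_1U+\epsilon',\qquad Y=c_0X+c_2U+\epsilon'',$$

in which $U$ is an unobserved confounder and $Z$ is an instrumental variable (IV). Following Bhattacharya and Vogt (2007) and work of Wooldridge (published in 2016), Pearl (2010) compared the bias $B_0$ of the slope $\partial E(Y|x)/\partial x$ with the bias $B_z$ of the slope $\partial E(Y|x,z)/\partial x$. He obtained

$$B_0=(1-c_3^2)B_z,\qquad\text{hence}\qquad |B_0|\le |B_z|. \tag{1}$$

He also gave non-linear examples in which the inequality fails.

Linear structural equations do not suffice for (1). The derivation also needs $E(U|x)$ to be linear. This holds for normal variables, but it already fails for a binary instrument with normal noise.

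Later work has gone in two directions. The first concerns least-squares coefficients, for which (1) is an algebraic identity (Wooldridge, 2016; Middleton et al., 2016; Steiner and Kim, 2016; Stokes et al., 2020). In a non-linear system, however, these coefficients need not equal the average causal slope even in the absence of confounding. The second direction, and the closest to ours, is that of Ding, VanderWeele and Robins (2017). They allow general outcomes and give monotonicity conditions under which an IV amplifies bias. Their treatment is binary, their conditions are sufficient but not necessary, and they do not address the size of the amplification.

Here we return to Pearl's continuous treatment and to his estimands. We obtain necessary and sufficient conditions, and sharp constants that hold for instruments of any distribution and dimension.

Section 2 derives the general form of (1) and states the main theorem. Section 3 explains it and Section 4 proves it. Section 5 characterizes amplification in non-linear systems, and Section 6 examines what remains when the assumptions on the first stage are relaxed.

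## 2 ANALYSIS

Let the treatment be

$$X=W+V,\qquad W=h(Z),$$

where the noise $V$ collects the confounders and all other causes of $X$. The instrument $Z$ is independent of $V$ and the potential outcomes $Y_x$, taken jointly. The distribution of $W$ is arbitrary, except that $W$ is not constant. Put

$$m(x,v)=E(Y_x|V=v),\qquad \beta(x,v)=\frac{\partial m}{\partial v}(x,v).$$

Confounders of any dimension, acting on $Y$ in any manner, enter only through $m$. We call the confounding *monotone* if $\beta\ge0$. The case $\beta\le0$ follows by changing the sign of $Y$.

Write $f$ and $F$ for the density and distribution function of $V$, and put $S=1-F$ and $\rho=-f'/f$. The density of $X$ is $g(x)=Ef(x-W)$. Two regularity conditions are assumed throughout.

* **(R1)** The density $f$ is positive and $C^2$, the function $(1+|v|)(f+|f'|)$ is bounded, and $V$ and $\rho(V)$ have finite variance.
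* **(R2)** The function $m$ is $C^1$, $\beta$ is bounded, and $|\partial m/\partial x|\le C(1+|v|)$ locally uniformly in $x$.

The density $f$ is *log-concave* when $\rho$ is nondecreasing. Examples are the normal, logistic and Gumbel laws, and the uniform, exponential and Laplace laws smoothed by any amount of normal noise.

We compare each regression slope with the causal slope among the units from which it is computed:

$$B_z(x)=\frac{\partial}{\partial x}E(Y|x,z)-\frac{\partial}{\partial x'}E(Y_{x'}|x,z)\Big|_{x'=x},$$

$$B_0(x)=\frac{\partial}{\partial x}E(Y|x)-\frac{\partial}{\partial x'}E(Y_{x'}|x)\Big|_{x'=x}.$$

The subtracted terms are local average responses in the sense of Altonji and Matzkin (2005). The averages

$$\bar B_Z=E\,B_Z(X),\qquad \bar B_0=E\,B_0(X)$$

are the biases of the adjusted and unadjusted average slopes for a common target, the average causal slope.

If $m$ is a function of $x$ plus a function of $v$, both subtracted terms equal $\partial E(Y|do(x))/\partial x$, and our biases are exactly Pearl's. His linear model, with his assumption that $E(U|x,z)$ is linear, is the case of constant $\beta$, namely $\beta=c_1c_2/(1-c_3^2)$. We refer to constant $\beta\neq0$ as a *linear outcome*.

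Since $E(Y|x,z)=m(x,x-h(z))$, we have

$$B_z(x)=\beta(x,x-h(z)).$$

Next, $E(Y|x)=E[m(x,x-W)f(x-W)]/g(x)$. Conditions (R1) and (R2) permit differentiation under the expectation, which gives

$$B_0(x)=E[\beta(x,V)|x]-\mathrm{Cov}\big(m(x,V),\rho(V)\,|\,x\big). \tag{2}$$

This is a marginalization formula of the kind studied by Cox and Wermuth (2003). Define

$$n(x,v)=\mathrm{Cov}\big(1\{V>v\},\rho(V)\,|\,X=x\big).$$

A covariance is half the expected product of the differences between two independent copies. This representation and the Cauchy–Schwarz inequality give

$$E\int|n(X,v)|\,dv\le\big(\mathrm{Var}\,V\cdot\mathrm{Var}\,\rho(V)\big)^{1/2}<\infty.$$

The same representation and Fubini's theorem turn (2) into

$$B_0(x)=E[B_Z(x)|x]-\int\beta(x,v)\,n(x,v)\,dv. \tag{3}$$

Let $\eta(x)=E(W|X=x)=x-E(V|X=x)$. Taking $m=v$ in (3) gives $\eta'(x)=\int n(x,v)\,dv$. The quantity that replaces $c_3^2$ is

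$$D=E\,\eta'(X)=\iint g(x)\,n(x,v)\,dv\,dx. \tag{4}$$

For a linear outcome, whatever the shape of $f$,

$$B_0(x)=(1-\eta'(x))B_z,\qquad \bar B_0=(1-D)B_z. \tag{5}$$

**Theorem 1.** *Let $f$ be log-concave. Then, for every instrument,*

$$0<D<\log4, \tag{6}$$

*and neither constant can be improved. There is a probability distribution $Q$ on pairs $(x,v)$, determined by the first stage alone, such that every outcome model satisfies*

$$\bar B_0=\bar B_Z-D\,E_Q\,\beta. \tag{7}$$

*In particular, a linear outcome satisfies the sharp bounds*

$$1-\log4<\frac{\bar B_0}{B_z}<1,$$

*and hence $|\bar B_0|<|B_z|$.*

Part of this is immediate. Since $\rho$ is nondecreasing, $n\ge0$. Suppose $D=0$, and let $w\ne w'$ be support points of $W$. Then $\mathrm{Cov}(V,\rho(V)|x)=0$, and so $\rho(x-w)=\rho(x-w')$, for almost every $x$. Thus $\rho$ is periodic and monotone, hence constant, which is impossible for a density on the line. Therefore $D>0$, and (3) gives (7), with $Q$ having density $gn/D$.

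For normal $W$ and $V$ we have $D=R^2=\mathrm{Var}\,W/\mathrm{Var}\,X$, so the lower bound is sharp. The upper bound and its sharpness are proved in Section 4.

## 3 INTUITION

Within a stratum of $Z$, a unit increase in $X$ is a unit increase in $V$. When $Z$ is ignored, an amount $\eta'(x)$ of the increase is attributed to the instrument, and only $1-\eta'(x)$ to the noise. Pearl's inequality requires $0\le\eta'(x)\le2$.

This can fail at individual treatment levels. Let $V\sim N(0,1)$ and $W=\pm c$ with equal probabilities. Then $\eta(x)=c\tanh(cx)$, so $B_0(0)=(1-c^2)B_z$. Near $x=0$, a small increase in $X$ exchanges units with large $V$ for units with small $V$. The unadjusted bias there can exceed the adjusted bias by any factor.

Theorem 1 says that, under log-concave noise, such treatment levels never carry enough probability to overturn the comparison on average. They can reverse the sign of the average bias, since $D$ may exceed $1$. When that happens, the adjusted bias is larger in magnitude by a factor above $1/(\log4-1)\approx2.59$.

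The number $D$ also has an information-theoretic reading, which we do not use in the proofs. Under suitable regularity it is the derivative of the mutual information between $W$ and $cW+V$ with respect to $\log c$, at $c=1$ (see Guo et al., 2005). Varjú (2019) showed that this information is monotone and Lipschitz in $\log c$ when the noise is uniform. Aishwarya et al. (2022) showed that it is monotone when both summands are log-concave, or both are symmetric and unimodal. These are the nearest precedents we know for (6) and for Theorem 4(a) below.

## 4 THE SHARP BOUND

We split the instrument at a threshold, bound the contribution of that threshold by a weighted area, and integrate over thresholds.

Translating $V$, or rescaling $V$ and $W$ together, does not change $D$. We may therefore assume that $f$ has its maximum at $0$ and that $f(0)=1$.

**Step 1: reduction to an area.** For a threshold $\tau$, let

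$$a(v)=E[f(v+\tau-W)1\{W\le\tau\}],\qquad b(v)=E[f(v+\tau-W)1\{W>\tau\}].$$

Then $a(v)+b(v)=g(\tau+v)$, and

$$\theta(v):=\frac{b(v)}{a(v)+b(v)}=P(W>\tau\,|\,X=\tau+v).$$

We ignore the countably many $\tau$ that are atoms of $W$. For all other $\tau$, differentiation gives $\theta'(v)=n(\tau+v,v)\ge0$. By (4),

$$D=\int J(\tau)\,d\tau,\qquad J(\tau)=\int(a+b)\,\theta'\,dv. \tag{8}$$

If $a$ or $b$ vanishes identically, then $J(\tau)=0$. Otherwise both are everywhere positive.

On the positive quadrant consider the measure $d\nu=ds\,dt/(s+t)$ and the rectangles

$$R_v=(0,a(v))\times(0,b(v)).$$

In the coordinates $r=s+t$ and $\theta=t/(s+t)$, the measure is $dr\,d\theta$. The ray with coordinate $\theta(v)$ lies in $R_v$ for $0<r<a(v)+b(v)$. Since $\theta(v)$ is nondecreasing, it follows that $J(\tau)\le\nu(\bigcup_vR_v)$.

Divide $R_0$ along the diagonal by setting

$$R^+=\Big(\bigcup_{v\ge0}R_v\Big)\setminus\big(R_0\cap\{s<t\}\big),\qquad R^-=\Big(\bigcup_{v\le0}R_v\Big)\setminus\big(R_0\cap\{s>t\}\big).$$

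These two sets cover $\bigcup_vR_v$. It suffices to prove

$$\int\nu(R^+)\,d\tau<S(0)\log4. \tag{9}$$

Indeed, (9) applied to $(-V,-W)$ gives $\int\nu(R^-)\,d\tau<F(0)\log4$, and the two inequalities add up to $D<\log4$.

**Step 2: horizontal sections.** On $v\ge0$ the function $a$ is nonincreasing, because $f$ is. The ratio $A=a/f$ is also nonincreasing, because log-concavity makes $f(v+d)/f(v)$ nonincreasing for each $d\ge0$. Define

$$\ell(y)=-\log(1-y/2)\quad(0<y\le1),\qquad H(t)=\sup_{v\ge0}\Big[\log\Big(1+\frac{a(v)}t\Big)-\ell(f(v))\Big]_+.$$

We measure the section of $R^+$ at height $t$ by $ds/(s+t)$. There are two cases.

* If $t<b(0)$, the section is $[t,a(0))$. Its measure is $[\log(1+a(0)/t)-\log2]_+$. This is at most $H(t)$, since $\ell(1)=\log 2$.
* If $t\ge b(0)$ and the section is nonempty, let $v_t=\inf\{v\ge0:b(v)>t\}$. The section lies in $(0,a(v_t))$. Its measure is therefore at most $\log(1+a(v_t)/t)\le H(t)+\ell(f(v_t))$.

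The heights of the second kind with $v_t\le v$ form a set of length at most

$$\max_{[0,v]}b-b(0)\le\int_0^v(b')_+.$$

Since $\ell(f(v))$ is nonnegative and nonincreasing on $v\ge0$, integration over its level sets gives $\int\ell(f(v_t))\,dt\le\int_0^\infty\ell(f)(b')_+\,dv$. Hence

$$\nu(R^+)\le\int_0^\infty H(t)\,dt+\int_0^\infty\ell(f)\,(b')_+\,dv. \tag{10}$$

**Step 3: a bound that is linear in $a$.** Put

$$k(u,y)=\frac{y}{e^{u+\ell(y)}-1}.$$

For $u>0$, we have $H(t)>u$ exactly when $t<A(v)k(u,f(v))$ for some $v\ge0$. Therefore

$$\int_0^\infty H(t)\,dt=\int_0^\infty\sup_{v\ge0}A(v)\,k(u,f(v))\,du.$$

Bound $k(u,f(v))$ by its value at $v=0$ plus its positive variation on $[0,v]$. Since $A$ is nonincreasing and $A(0)=a(0)$,

$$\sup_{v\ge0}A(v)\,k(u,f(v))\le a(0)\,k(u,1)+\int_0^\infty A\,\big[-\partial_yk(u,f)\big]_+\,|f'|\,dv. \tag{11}$$

We integrate (11) over $u$, using

$$\int_0^\infty k(u,1)\,du=\log2,\qquad\int_0^\infty[-\partial_yk(u,y)]_+\,du=y\ell'(y)-\ell(y). \tag{12}$$

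The first integral is $\int_0^\infty du/(2e^u-1)$. For the second, substitute $\xi=e^{u+\ell(y)}$, which starts at $\xi_0=2/(2-y)$. Then

$$-\partial_yk\;du=\Big[\frac{y\ell'(y)}{(\xi-1)^2}-\frac1{\xi(\xi-1)}\Big]d\xi.$$

Since $\ell'(y)=1/(2-y)$, the bracket is positive exactly when $\xi<\xi_1=(2-y)/(2-2y)$. Here $\xi_1>\xi_0$, and $\xi_1=\infty$ if $y=1$. The second formula in (12) now follows from

$$\frac1{\xi_0-1}-\frac1{\xi_1-1}=1,\qquad\log\frac{1-1/\xi_1}{1-1/\xi_0}=\ell(y).$$

Let $\pi(y)=\ell(y)/y$. Then $\pi(1)=\log2$ and $y^2\pi'(y)=y\ell'(y)-\ell(y)>0$. Equations (10)–(12) yield

$$\nu(R^+)\le a(0)\log2+\int_0^\infty a\,f\,\pi'(f)\,|f'|\,dv+\int_0^\infty\ell(f)\,(b')_+\,dv. \tag{13}$$

**Step 4: integration over thresholds.** The distribution of the instrument now drops out. For $v\ge0$,

$$\int a(v)\,d\tau=S(v),\qquad\int(b'(v))_+\,d\tau\le\int_{-\infty}^v(f')_+=1.$$

Thus (13) gives

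$$\int\nu(R^+)\,d\tau\le S(0)\log2+\int_0^\infty S\,f\,\pi'(f)\,|f'|\,dv+\int_0^\infty\ell(f)\,dv.$$

Removing the factor $f\le1$ strictly increases the middle term. Integration by parts then gives

$$\int_0^\infty S\,\pi'(f)\,|f'|\,dv=S(0)\pi(1)-\int_0^\infty f\,\pi(f)\,dv=S(0)\log2-\int_0^\infty\ell(f)\,dv.$$

The integrals of $\ell(f)$ are finite, since $\ell(y)\le y\log2$, and they cancel. This proves (9).

**Step 5: sharpness.** Let $V$ be uniform on $[0,1]$ plus independent $N(0,\varepsilon^2)$ noise. Its density is log-concave and satisfies (R1). Let $W$ be uniform on $\{0,L,\dots,NL\}$, where $1/2<L<1$.

Fix $j\in\{1,\dots,N\}$ and $\tau\in((j-1)L,jL)$. Regard $a$, $b$ and $\theta$ as functions of $x=\tau+v$, and choose

$$x_-=(j-1)L+\tfrac12,\qquad x_0\in\big(jL,\,(j-1)L+1\big),\qquad x_+=jL+\tfrac12.$$

As $\varepsilon\to0$, the values of $\theta$ at these points tend to $0$, $1/2$ and $1$. Moreover, $a\ge(1-o(1))/(N+1)$ uniformly on $[x_-,x_0]$, and the same bound holds for $b$ on $[x_0,x_+]$. Since $a+b=a/(1-\theta)=b/\theta$,

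$$\liminf_{\varepsilon\to0}J(\tau)\ge\frac1{N+1}\Big(\int_0^{1/2}\frac{d\theta}{1-\theta}+\int_{1/2}^1\frac{d\theta}\theta\Big)=\frac{\log4}{N+1}.$$

Formula (8) does not depend on the normalization of $f$, so $\liminf_{\varepsilon\to0}D\ge\frac{NL}{N+1}\log4$. Letting $L\to1$ and $N\to\infty$ completes the proof of Theorem 1. ∎

## 5 NON-LINEAR SYSTEMS

Under monotone confounding, (7) gives $\bar B_0\le\bar B_Z$. To compare magnitudes we also need a lower bound on $\bar B_0$. We obtain one first for arbitrary outcomes, and then for arbitrary instruments.

**Theorem 2.** *Let $X=cZ+V$, where $Z$ is real, nondegenerate and of finite variance. The following are equivalent.*

1. *$Z$ and $V$ have log-concave densities.*
2. *For every $c>0$ there is a function $\omega$ with $0\le\omega\le1$ such that, for all $x$ and all outcome models,*
$$B_0(x)=E[\omega(x,V)\,B_Z(x)\,|\,X=x]. \tag{14}$$
3. *For every $c>0$ and all monotone confounding, $0\le\bar B_0\le\bar B_Z$.*
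4. *For every $c>0$ and all $x$, a linear outcome satisfies $0\le B_0(x)/B_z\le1$.*

Formula (14) requires no monotonicity of the outcome. It implies

$$|B_0(x)|\le E\big[\,|B_Z(x)|\;\big|\;X=x\big],$$

and hence $E|B_0(X)|^r\le E|B_Z(X)|^r$ for every $r\ge1$.

The implication from 1 to 2 rests on the classical likelihood-ratio argument for sums of log-concave variables (Efron, 1965; Saumard and Wellner, 2014). For the converse we use the following lemma.

**Lemma.** *Let $T_0$ and $T_1$ be independent and nondegenerate, with $T_1$ of finite variance. Suppose that $E(T_1|T_0+\varepsilon T_1=x)$ is nondecreasing in $x$ for every $\varepsilon>0$. Then $T_0$ has a log-concave density.*

*Proof.* Standardize $T_1$, and let $\mu$ be the law of $T_0$. Write $X_\varepsilon=T_0+\varepsilon T_1$ and $r_\varepsilon(x)=E(T_1|X_\varepsilon=x)/\varepsilon$. For real $\lambda$ and smooth $\phi$ of compact support, dominated convergence gives

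$$E[(r_\varepsilon(X_\varepsilon)-\lambda)\phi(X_\varepsilon)]=E\Big[T_1\frac{\phi(X_\varepsilon)-\phi(T_0)}\varepsilon\Big]-\lambda E\phi(X_\varepsilon)\;\longrightarrow\;\int(\phi'-\lambda\phi)\,d\mu.$$

The function $r_\varepsilon-\lambda$ is nonpositive to the left of some point of $[-\infty,\infty]$ and nonnegative to its right. Let $x_\lambda$ be a limit point of these points as $\varepsilon\to0$.

Take $\phi=e^{\lambda x}\psi$ with $\psi\ge0$. Then $\int\psi'e^{\lambda x}d\mu$ is nonnegative when $\psi$ is supported to the right of $x_\lambda$, and nonpositive when $\psi$ is supported to the left. Thus $e^{\lambda x}\mu$ has a nondecreasing density on $(-\infty,x_\lambda)$ and a nonincreasing density on $(x_\lambda,\infty)$.

Suppose that $\mu$ had an atom, or an unbounded density, at some point. That point would equal $x_\lambda$ for every $\lambda$. Letting $\lambda\to\pm\infty$ would force the density to vanish on both sides, making $T_0$ degenerate.

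So $\mu$ has a locally bounded density $q$, and we choose the version with $q(x)=\min\{q(x-),q(x+)\}$. For all $\lambda$ and all $x_1<x_2<x_3$,

$$e^{\lambda x_2}q(x_2)\ge\min\{e^{\lambda x_1}q(x_1),\,e^{\lambda x_3}q(x_3)\}.$$

If $q(x_1)q(x_3)>0$, choose $\lambda$ to equalize the two terms on the right. The resulting inequality is the concavity of $\log q$. ∎

*Proof of Theorem 2.* Assume 1. The conditional density $p(v|x)$ of $V$ is proportional to $f(v)f_W(x-v)$. Since $f_W$ is log-concave, this family has monotone likelihood ratio. Hence $E[\gamma(V)|x]$ is nondecreasing in $x$ for nondecreasing $\gamma$.

Applying (3) with $m=\gamma(v)$ gives $\int\gamma'(v)[p(v|x)-n(x,v)]\,dv\ge0$ for every bounded continuous $\gamma'\ge0$. Therefore $0\le n(x,v)\le p(v|x)$ for almost every $v$. Equation (3) now gives (14), with $\omega=1-n/p$ where $p>0$.

Statement 2 clearly implies 3. Assume 3, and take $m(x,v)=\phi(x)v$ with $\phi\ge0$ smooth and compactly supported. Then

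$$0\le E[\phi(X)(1-\eta'(X))]\le E\phi(X).$$

Since $\eta'$ is continuous and $g>0$, we get $0\le\eta'\le1$, which is 4.

Finally, 4 says that $E(Z|X=x)$ and $E(V|X=x)$ are nondecreasing for every $c>0$. Apply the lemma with $(T_0,T_1,\varepsilon)=(V,Z,c)$, and again with $(Z,V,1/c)$, to obtain 1. ∎

For normal $Z$ and $V$, we have $n(x,v)=p(v|x)\mathrm{Var}(V|x)/\mathrm{Var}\,V=R^2p(v|x)$. Consequently

$$\bar B_Z=\frac{\bar B_0}{1-R^2}\qquad\text{for every outcome model.}$$

This does not conflict with the non-linear examples of Pearl (2010, Section 5), which compare the slope in a single stratum with the causal slope of the whole population. Such a comparison also reflects differences in the effect between strata.

We now let the instrument be arbitrary, and consider *additive monotone confounding*:

$$m(x,v)=m_0(x)+\gamma(v),$$

where $\gamma$ is nondecreasing and nonconstant. Then $\bar B_Z=E\gamma'(V)>0$. Let $v^*$ be the quantile opposite to $v$, defined by $F(v^*)=S(v)$. We measure the asymmetry of the noise by

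$$\Lambda=\sup_v\frac{f(v^*)}{f(v)}\in[1,\infty].$$

Symmetric noise has $\Lambda=1$.

**Theorem 3.** *The inequality $\bar B_0\le\bar B_Z$ holds for every instrument and all additive monotone confounding if and only if $f$ is log-concave. In that case*

$$-\Lambda\le\bar B_0/\bar B_Z\le1, \tag{15}$$

*and for each finite $\Lambda\ge1$ there is a log-concave density for which the lower bound is sharp. In particular, for symmetric noise, $|\bar B_0|\le|\bar B_Z|$ holds for every instrument and all such confounding if and only if $f$ is log-concave.*

*Proof.* Sufficiency follows from (7). For necessity, suppose that $\rho'<0$ on an open interval. Let $\gamma'$ be supported in a compact subinterval, and let $W$ take the values $0$ and $\delta$, with $\delta>0$ small. For $v$ in the subinterval, $n(x,v)$ vanishes unless $x-\delta\le v<x$. In that case

$$n(x,v)=P(W=0|x)\,P(W=\delta|x)\,[\rho(x)-\rho(x-\delta)]<0.$$

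By (3), $\bar B_0>\bar B_Z$.

For the lower bound, note that $E[1\{V>v\}\rho(V)]=f(v)$. Hence (3) gives

$$\bar B_0=\int\gamma'(v)K(v)\,dv,\qquad K(v)=E\big[P(V>v|X)\,\rho(V)\big].$$

As in the Neyman–Pearson lemma,

$$\big(P(V>v|X)-1\{V<v^*\}\big)\big(\rho(V)-\rho(v^*)\big)\ge0,$$

and the first factor has mean zero. Therefore

$$K(v)\ge E[1\{V<v^*\}\rho(V)]=-f(v^*)\ge-\Lambda f(v),$$

which proves (15).

For sharpness, fix $\Lambda_0\ge1$. Let $f_0$ be a smooth symmetric log-concave density that is constant near $0$ and proportional to $e^{-|v|}$ for $|v|\ge1$. Let $f$ be proportional to $f_0(\min\{v,\Lambda_0v\})$.

The function $I_0=f_0\circ F_0^{-1}$ is concave and nondecreasing on $[0,1/2]$, with $I_0(0)=0$. A change of variables shows that

$$f(F^{-1}(p))\;\propto\;I_0\Big(\frac{1+\Lambda_0}{2\Lambda_0}\min\{\Lambda_0p,\,1-p\}\Big).$$

Replacing $p$ by $1-p$ multiplies the minimum by at most $\Lambda_0$. By concavity, $\Lambda\le\Lambda_0$.

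Let $W$ be uniform on $\{0,L,\dots,NL\}$, and take $v=L-\sqrt L$ with $L$ large. Since $f(v)=S(v)$ there,

$$K(v)/f(v)=E\big[E(\rho(V)|X)\,\big|\,V>v\big].$$

Given $V>v$, the excess $V-v$ is standard exponential. Unless $W=NL$, the point $X$ then lies $\sqrt L+O_P(1)$ to the left of the next lattice point. That lattice point has likelihood $\exp\{-\Lambda_0\sqrt L+O_P(1)\}$, while every other has likelihood at most $\exp\{-L+\sqrt L+O_P(1)\}$. Hence $E(\rho(V)|X)\to-\Lambda_0$ on this event.

Since $-\Lambda_0\le\rho\le1$, it follows that

$$\limsup_{L\to\infty}\frac{K(v)}{f(v)}\le\frac{1-N\Lambda_0}{N+1}.$$

The function $K$ is continuous. Concentrating $\gamma'$ near $v$, with $N$ and $L$ large, therefore brings $\bar B_0/\bar B_Z$ arbitrarily close to $-\Lambda_0$. By (15), $\Lambda=\Lambda_0$, and the bound is sharp. ∎

## 6 THE LINE BETWEEN AMPLIFIERS AND ATTENUATORS

For linear outcomes, one side of Theorem 1 needs only unimodality. The other side does not extend that far.

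**Theorem 4.** *Consider a linear outcome.*

*(a) If $f$ is unimodal, then $\bar B_0/B_z\le1$ for every instrument. If $W$ also has a unimodal density satisfying (R1), then $0\le\bar B_0/B_z\le1$.*

*(b) With a binary instrument, $\bar B_0/B_z$ is unbounded below over symmetric unimodal densities $f$, and unbounded above over mixtures of two normal densities.*

*Proof.* (a) The density $g$ is continuous and vanishes at infinity, and $\int g|\eta'|<\infty$. By Fubini's theorem,

$$D=\int_0^\infty\sum_{(x_1,x_2)}[\eta(x_2)-\eta(x_1)]\,d\lambda, \tag{16}$$

where the sum runs over the component intervals of $\{g>\lambda\}$.

Place a mode of $f$ at $0$. For one such interval put $d(w)=f(x_2-w)-f(x_1-w)$. This function is nonpositive for $w\le x_1$, nondecreasing on $[x_1,x_2]$, and nonnegative for $w\ge x_2$. Hence there is a $w_0$ with $(w-w_0)d(w)\ge0$ for all $w$.

Since $g(x_1)=g(x_2)=\lambda$, we have $E\,d(W)=0$, and so

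$$\lambda[\eta(x_2)-\eta(x_1)]=E[(W-w_0)\,d(W)]\ge0.$$

Thus $D\ge0$. Exchanging the roles of $V$ and $W$ replaces $D$ by $1-D$, which gives the second claim.

(b) Let $W$ be $0$ or $1$ with equal probabilities. Let $V$ be an equal mixture of the uniform laws on $[-1,1]$ and $[-\delta,\delta]$, with $\delta<1/2$, plus independent $N(0,\varepsilon^2)$ noise. Then $f$ is symmetric and unimodal, so all terms in (16) are nonnegative. Also $\eta=1-f/(2g)$.

Fix $\lambda$ with $1/4<\lambda<1/(8\delta)$. As $\varepsilon\to0$, the endpoints of the component of $\{g>\lambda\}$ containing $1$ tend to $1-\delta$ and $1+\delta$. The values of $f$ there tend to $1/4$ and $0$, so the contribution of this component tends to $1/(8\lambda)$. By Fatou's lemma,

$$\liminf_{\varepsilon\to0}D\ge\frac18\log\frac1{2\delta},$$

which is unbounded as $\delta\to0$.

For the other direction, let $V$ be an equal mixture of $N(0,\varepsilon^2)$ and $N(1,\varepsilon^2)$. Let $W$ be $0$ or $L=1-\varepsilon$ with equal probabilities. Then

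$$D=\frac L2\int\frac{f(x)f(x-L)}{f(x)+f(x-L)}\,[\rho(x)-\rho(x-L)]\,dx.$$

Here $\rho(v)=(v-q(v))/\varepsilon^2$, where $q(v)$ is the posterior probability of the second mixture component. The bracket is thus at most $2/\varepsilon^2$ in magnitude, and equals $-1/\varepsilon+o(1)$ uniformly on $|x-1|\le1/4$.

The substitution $x=1+\varepsilon y$ shows that the integral of the fraction over this interval tends to a positive constant. Outside the interval the fraction is at most $\min\{f(x),f(x-L)\}$, whose integral there is exponentially small in $1/\varepsilon^2$. Hence $D\to-\infty$. Both claims now follow from (5). ∎

The last example shows that $E(Z|X=x)$ can decrease on average although $Z$ raises $X$. The informal argument of Pearl (2010, Section 3), which takes this regression to be increasing, therefore needs a restriction on the noise.

The one-sided comparison can also be settled without an additive first stage. Let $Z$ take finitely many values, with positive $C^1$ treatment densities $p(x|z)$ and distribution functions $F(x|z)$. Let $V=F(X|Z)$ be the control variable of Imbens and Newey (2009), and retain the independence assumption of Section 2. Differentiating the finite sum $E(Y|x)=\sum_zm(x,F(x|z))P(z|x)$ gives

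$$B_0(x)=E[B_Z(x)|x]+\mathrm{Cov}\big(m(x,V),\,\partial_x\log p(x|Z)\,\big|\,X=x\big).$$

It follows that $B_0(x)\le E[B_Z(x)|x]$ for every distribution of $Z$ and all monotone confounding if and only if

$$[F(x|z)-F(x|z')]\;\frac{\partial}{\partial x}\log\frac{p(x|z)}{p(x|z')}\le0\qquad\text{for all }z,z'.$$

Sufficiency follows by writing the covariance in terms of two independent copies. Necessity follows by taking $m=v$ and a two-point distribution for $Z$.

## 7 CONCLUSIONS

The factor $1/(1-R^2)$ depends on the linearity of the first-stage regressions, but the amplification of average bias is much more general. With log-concave noise and a linear outcome, every instrument is an amplifier, and the sharp bounds on the ratio of the biases are $1-\log4$ and $1$. For non-linear outcomes, log-concavity is necessary as well as sufficient, in the senses of Theorems 2 and 3.

Our comparisons of magnitude assume an additive first stage; without it we have characterized only the signed comparison. The lower bound in (15) is sharp for each value of $\Lambda$, but we have not determined the best constant for an individual noise density.

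In practice, the advice to leave instruments out of the adjustment set depends on the shape of the first-stage noise. This shape can be examined even though the confounder is unobserved, because $V$ equals the residual $X-E(X|Z)$ up to a constant. A log-concave residual, together with the outcome assumptions above, supports the advice. For other shapes the advice can be wrong by an arbitrarily large factor.
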